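\documentclass{amsart}
\usepackage{amssymb}
\usepackage{booktabs}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\PP}{\mathcal{P}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\BB}{\mathcal{B}^s_{p,q}}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\cost}{cost}

\title{Besov norms on good grids through a telescoping sum}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Smania's theorem that the atomic, standard, Haar and
mean oscillation norms are equivalent on a measure space with a good grid. One
telescoping sum replaces both the unconditional basis theorem and the
decomposition of wavelets into atoms. The proof covers the whole range of
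parameters and every integrable function, and it improves the constants.
\end{abstract}

\maketitle

\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

Besov spaces of low regularity can be built from step functions. On an interval
this goes back to de Souza \cite{souza}, and on cubes to the spline
decompositions of DeVore and Popov \cite{dp}. The reader may consult Oswald
\cite{oswald} for the relation with the dyadic Haar system and its history, and
Gu and Taibleson \cite{gt} for a martingale version.

Smania \cite{smania} defined such spaces $\BB$ on every finite measure space
with a {\it good grid}, where two sets of the same level may have very
different measures. The central theorem on these spaces,
\cite[Theorem 15.1]{smania}, says that their norm, an infimum over all atomic
representations, is equivalent to three explicit norms. We know of no other
proof in this generality.

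That proof takes the expansion of a function from the theorem of Girardi and
Sweldens \cite{gw} that unbalanced Haar wavelets are an unconditional basis of
$L^\beta$, $1<\beta<\infty$, which rests on Burkholder's martingale
inequality. To apply it when $p=1$, one first embeds $\BB$ in some $L^\beta$.
Each wavelet is then cut into atoms, and these atoms are regrouped,
renormalised and counted.
\medskip

\noindent{\it We prove the whole theorem without any of these steps. We use
only H\"older's and Minkowski's inequalities, the completeness of $L^p$ and the
uniqueness theorem for finite measures.}
\medskip

The tool is Lemma \ref{tele}: the kernel of the wavelets attached to one
element of the grid is a telescoping sum. Integrated against $f$, this identity
shows that the standard series of $f$ has the same averages as $f$, so not even
the martingale convergence theorem is needed to find its sum. Evaluated on the
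diagonal, it gives a single pointwise bound, from which both inequalities
involving Haar coefficients follow at once.

The identity itself is not new. On the interval it is Haar's computation of his
kernel \cite{haar}. For good grids it appears in \cite[Section 17]{smania},
after the theorem and for another purpose, and a version of it is used by
Marra, Morelli and Smania \cite{mms} to define Dirac masses. Our contribution
is to derive the theorem from it. We keep from \cite{smania} the cycle of four
inequalities, the use of zero means in the third and the truncation of a
representation in the fourth. The last two are classical devices of
approximation theory (see \cite{dp} and \cite{oswald}). By moving the factor
$|Q|^{-s}$ inside the $L^p$ norm, we make the truncation estimate as short as
it is for dyadic cubes.

\section{Notation}

We mostly follow the notation of \cite{smania}. Sequences are indexed by
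$k\geq 0$, and all norms are allowed to take the value $\infty$.

\begin{table}[h]
\centering
\caption{Main symbols}
\begin{tabular}{cl}
\toprule
Symbol & Description\\
\midrule
$(I,\mathbb{A},m)$ & a finite measure space\\
$|Q|$, $f_Q$ & the measure of $Q$, the average of $f$ on $Q$\\
$|\cdot|_p$, $|\cdot|_{\ell^q}$ & the norms of $L^p=L^p(m)$ and of $\ell^q$\\
$q'$ & the conjugate exponent of $q$\\
$\PP^k$, $|\PP^k|$ & level $k$ of the grid, the largest measure of its elements\\
$\lambda_1\leq\lambda_2$ & the constants of the grid\\
$K$ & $1/(\sqrt2\,\lambda_1)$\\
\bottomrule
\end{tabular}
\end{table}

\bigskip
\centerline{\bf I. WEIGHING AND SPLITTING.}
\bigskip

\noindent\fbox{\begin{minipage}{0.97\textwidth}
From here on $s>0$, $p\in[1,\infty)$ and $q\in[1,\infty]$.
\end{minipage}}

\section{Good grids}

A {\bf good grid} is a sequence $(\PP^k)_k$ of finite partitions of $I$ into
measurable sets of positive measure with the following properties.
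\begin{itemize}
\item[$G_1$.] $\PP^0=\{I\}$, and each $P\in\PP^{k+1}$ lies in some
$Q\in\PP^k$. We call $P$ a {\bf child} of $Q$.
\item[$G_2$.] There are $0<\lambda_1\leq\lambda_2<1$ such that
$\lambda_1|Q|\leq|P|\leq\lambda_2|Q|$ whenever $P$ is a child of $Q$.
\item[$G_3$.] $\PP=\bigcup_k\PP^k$ generates $\mathbb{A}$.
\end{itemize}
In \cite{smania} the levels cover $I$ only up to null sets. Discarding the
union of those null sets brings us to the situation above. The number $n$ of
children of any $Q$ satisfies $2\leq n\leq 1/\lambda_1$. In particular $K>1$.

The family $\PP\cup\{\emptyset\}$ contains $I$, is closed under finite
intersections and generates $\mathbb{A}$. So the uniqueness theorem for finite
measures (see \cite[Theorem 16.10]{bill}) says that for $f,g\in L^1$
\begin{equation}\label{unique}
\int_Q f\,dm=\int_Q g\,dm\ \text{ for all }Q\in\PP
\quad\Longrightarrow\quad f=g\ \text{ a.e.}
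\end{equation}

\section{Atoms and Besov spaces}

The {\bf canonical Souza's atom} on $Q\in\PP$ is $a_Q=|Q|^{s-1/p}1_Q$. Given
complex numbers $c=(c_Q)_{Q\in\PP}$, put
\begin{equation}\label{blocks}
g_k=\sum_{Q\in\PP^k}c_Qa_Q,\qquad
\cost(c)=\Big|\Big(\big(\sum_{Q\in\PP^k}|c_Q|^p\big)^{1/p}\Big)_k\Big|_{\ell^q}.
\end{equation}
We say that $c$ {\bf represents} $f$ if $\cost(c)<\infty$ and $\sum_kg_k$
converges absolutely in $L^p$ to $f$. The space $\BB$ consists of the functions
that have a representation, and $|f|_{\BB}$ is the infimum of the costs of the
representations of $f$ (so it is infinite if $f\notin\BB$). The definition in
\cite{smania} also admits the atoms $za_Q$ with $|z|\leq1$. This gives the same
space and norm, since moving $z$ into the coefficient does not raise the cost.

For each level we introduce a weighted norm, equivalent to $|\cdot|_p$:
$$\|h\|_k=\Big(\sum_{Q\in\PP^k}|Q|^{-sp}\int_Q|h|^p\,dm\Big)^{1/p}.$$
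Comparing the weights at each point, we get from $G_2$
\begin{equation}\label{weights}
\|h\|_k\leq\lambda_2^{sn}\|h\|_{k+n}\qquad(n\geq0).
\end{equation}
The atoms of level $k$ have disjoint supports and $\|a_Q\|_k=1$. Hence
$$\cost(c)=\big|(\|g_k\|_k)_k\big|_{\ell^q}.$$
Since $|g_k|_p\leq|\PP^k|^s\|g_k\|_k$, H\"older's inequality gives
\begin{equation}\label{conv}
\sum_k|g_k|_p\leq M\cost(c),\quad\text{where}\quad
M=\big|(|\PP^k|^s)_k\big|_{\ell^{q'}}\leq\frac{|I|^s}{1-\lambda_2^s}.
\end{equation}
Thus every $c$ of finite cost represents some function.

\section{Haar wavelets and their kernel}

We recall the wavelets of \cite{gw} used in \cite[Section 14]{smania}. If
$Q\in\PP$ has $n$ children, split it into a union $A$ of $\lfloor n/2\rfloor$
children and the union $B$ of the others. Split $A$ and $B$ by the same rule,
and continue until only single children remain. The choices are arbitrary but
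fixed. Let $\HH_Q$ be the set of all {\bf splits} $S=(A,B)$ made in this
process. The {\bf unbalanced Haar wavelet} of $S$ is
$$\phi_S=\Big(\frac{|A||B|}{|A|+|B|}\Big)^{1/2}
\Big(\frac{1_A}{|A|}-\frac{1_B}{|B|}\Big).$$
It vanishes outside $Q$, is constant on each child of $Q$, and has zero
integral.

\begin{lemma}[Telescoping trick]\label{tele}
If $P$ is a child of $Q$ and $x\in P$, then
\begin{equation}\label{kernel}
\sum_{S\in\HH_Q}\phi_S(x)\,\phi_S=\frac{1_P}{|P|}-\frac{1_Q}{|Q|}
\end{equation}
and
\begin{equation}\label{bound}
\sum_{S\in\HH_Q}|\phi_S(x)|\leq K|Q|^{-1/2}.
\end{equation}
\end{lemma}

\begin{proof}
If $S=(A,B)$ and $x\in A$, then
$$\phi_S(x)\,\phi_S
=\frac{|B|}{|A|+|B|}\Big(\frac{1_A}{|A|}-\frac{1_B}{|B|}\Big)
=\frac{1_A}{|A|}-\frac{1_{A\cup B}}{|A\cup B|},$$
and symmetrically if $x\in B$. Let $Q=U_0\supset U_1\supset\dots\supset U_r=P$
be the successive pieces that contain $x$. The nonzero terms in \eqref{kernel}
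are then $1_{U_i}/|U_i|-1_{U_{i-1}}/|U_{i-1}|$, $1\leq i\leq r$, and their sum
telescopes.

If $Q$ has $n$ children, then $U_1$ contains at most $(n+1)/2$ of them, and
each later step loses at least one. So
$r\leq(n+1)/2\leq(\lambda_1^{-1}+1)/2$. By the Cauchy--Schwarz inequality and
\eqref{kernel} evaluated at $x$,
\[
\Big(\sum_{S\in\HH_Q}|\phi_S(x)|\Big)^2
\leq r\Big(\frac1{|P|}-\frac1{|Q|}\Big)
\leq\frac{(\lambda_1^{-1}+1)(\lambda_1^{-1}-1)}{2|Q|}
\leq\frac{K^2}{|Q|}.\qedhere
\]
\end{proof}

\bigskip
\centerline{\bf II. FOUR NORMS, ONE SPACE.}

\section{Alternative characterizations}

The following three norms are those of \cite[Section 15]{smania}. Their
formulas make sense for every $f\in L^1$, and we do not presuppose that any
series converges.

\subsection{Haar coefficients}
Let $\phi_I=|I|^{-1/2}1_I$, $d_I=\int f\phi_I\,dm$ and $d_S=\int f\phi_S\,dm$.
Put
$$D_Q=|Q|^{1/p-s-1/2}\Big(\sum_{S\in\HH_Q}|d_S|^p\Big)^{1/p},\qquad
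N_{haar}(f)=|I|^{1/p-s-1/2}|d_I|+\cost(D).$$

\subsection{Standard coefficients}
The {\bf standard coefficients} of $f$, written $k_P^f$ in \cite{smania}, are
$$\kappa_I=|I|^{1/p-s-1/2}d_I,\qquad
\kappa_P=|P|^{1/p-s}\sum_{S\in\HH_Q}d_S\,\phi_S(x),$$
where $P$ is a child of $Q$ and $x$ is any point of $P$. Put
$$N_{st}(f)=|\kappa_I|+
\Big|\Big(\big(\sum_{P\in\PP^{k+1}}|\kappa_P|^p\big)^{1/p}\Big)_k\Big|_{\ell^q}.$$

\subsection{Mean oscillation}
Let $\osc_p(f,Q)=\inf_{z\in\mathbb{C}}|(f-z)1_Q|_p$. Put
$$O_Q=|Q|^{-s}\osc_p(f,Q),\qquad N_{osc}(f)=|I|^{-s}|f|_p+\cost(O).$$

\subsection{Equivalence of the norms}

\begin{theorem}\label{main}
Let $s>0$, $p\in[1,\infty)$ and $q\in[1,\infty]$. For every $f\in L^1$
\begin{align}
|f|_{\BB}&\leq N_{st}(f),\label{in1}\\
N_{st}(f)&\leq K\lambda_1^{-s}\,N_{haar}(f),\label{in2}\\
N_{haar}(f)&\leq K\,N_{osc}(f),\label{in3}\\
N_{osc}(f)&\leq\Big(M|I|^{-s}+\frac{\lambda_2^s}{1-\lambda_2^s}\Big)|f|_{\BB}.
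\label{in4}
\end{align}
Hence any one of the four quantities is finite exactly when $f\in\BB$, and they
are equivalent norms on this space.
\end{theorem}

\begin{proof}
We take the inequalities in order.
\medskip

\noindent{\bf Proof of \eqref{in1}.}
We have $\kappa_Ia_I=f_I1_I$, and integrating \eqref{kernel} against $f$ gives
\begin{equation}\label{diff}
\kappa_Pa_P=(f_P-f_Q)1_P\qquad\text{for each child $P$ of $Q$.}
\end{equation}
So $F_n=\sum_{k\leq n}\sum_{P\in\PP^k}\kappa_Pa_P$ equals $f_R$ on each
$R\in\PP^n$. Assume $N_{st}(f)<\infty$. Since $\cost(\kappa)\leq N_{st}(f)$, by
\eqref{conv} the family $\kappa$ represents some $g\in L^p$. For every
$Q\in\PP$ we have $\int_Qg\,dm=\lim_n\int_QF_n\,dm=\int_Qf\,dm$. By
\eqref{unique} we get $g=f$, and so $|f|_{\BB}\leq\cost(\kappa)\leq N_{st}(f)$.
\medskip

\noindent{\bf Proof of \eqref{in2}.}
If $P$ is a child of $Q$, then \eqref{bound} and $G_2$ give
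$$|\kappa_P|\leq K|P|^{1/p-s}|Q|^{-1/2}\max_{S\in\HH_Q}|d_S|
\leq K\lambda_1^{-s}\Big(\frac{|P|}{|Q|}\Big)^{1/p}D_Q.$$
So the sum of $|\kappa_P|^p$ over the children of $Q$ is at most
$(K\lambda_1^{-s}D_Q)^p$. Sum over $Q\in\PP^k$, take $p$-th roots and then the
$\ell^q$ norm. The first terms of $N_{st}(f)$ and $N_{haar}(f)$ are equal.
\medskip

\noindent{\bf Proof of \eqref{in3}.}
For $S\in\HH_Q$ and $z\in\mathbb{C}$ we have $d_S=\int_Q(f-z)\phi_S\,dm$. By
\eqref{bound} and H\"older's inequality,
$$\sum_{S\in\HH_Q}|d_S|\leq K|Q|^{-1/2}\int_Q|f-z|\,dm
\leq K|Q|^{1/2-1/p}\,|(f-z)1_Q|_p.$$
The $\ell^p$ norm is at most the $\ell^1$ norm, so $D_Q\leq KO_Q$. For the
first terms, H\"older's inequality gives
$|I|^{1/p-s-1/2}|d_I|\leq|I|^{-s}|f|_p$.
\medskip

\noindent{\bf Proof of \eqref{in4}.}
Let $c$ represent $f$, with $g_k$ as in \eqref{blocks}. The function
$g_0+\dots+g_k$ is constant on each $Q\in\PP^k$, so by \eqref{weights}
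$$\Big(\sum_{Q\in\PP^k}O_Q^p\Big)^{1/p}
\leq\Big\|\sum_{n\geq1}g_{k+n}\Big\|_k
\leq\sum_{n\geq1}\lambda_2^{sn}\|g_{k+n}\|_{k+n}.$$
The triangle inequality in $\ell^q$ yields
$\cost(O)\leq\sum_{n\geq1}\lambda_2^{sn}\cost(c)$, and \eqref{conv} yields
$|f|_p\leq M\cost(c)$. Take the infimum over $c$.
\end{proof}

\begin{remark}
Theorem \ref{main} contains \cite[Theorem 15.1]{smania} together with its
explicit constants. With
$C=1+\lambda_2^{1/2}/(\sqrt2\,\lambda_1^{3/2})$, the constants stated there for
\eqref{in2}, \eqref{in3} and \eqref{in4} are, in our notation,
$$1+C\max\{\lambda_1^{1/p-s},\lambda_2^{1/p-s}\}\lambda_1^{-2-1/p},
\qquad C,\qquad M|I|^{-s}+\frac1{1-\lambda_2^s}.$$
Since $C>K$, each is larger than ours, the first by a factor of at least
$\lambda_1^{-2}$.
\end{remark}

The convergence of the two expansions, which is the starting point in
\cite{smania}, now comes out as a consequence for $f\in\BB$.

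\begin{corollary}
Each $f\mapsto\kappa_P$ is a bounded linear functional on $L^1$. If $f\in\BB$,
then $\kappa$ represents $f$,
$$\cost(\kappa)\leq\frac{1}{2\lambda_1^{2+s}}\cdot
\frac{1+\lambda_2^s}{1-\lambda_2^s}\,|f|_{\BB},$$
and the series $\sum_P\kappa_Pa_P$ and $d_I\phi_I+\sum_Sd_S\phi_S$ converge to
$f$ unconditionally in $L^p$, even when $p=1$.
\end{corollary}

\begin{proof}
Boundedness follows from \eqref{diff} and the definition of $\kappa_I$, and the
estimate from \eqref{in2}--\eqref{in4} and the bound on $M$ in \eqref{conv}.
Summed level by level, both series have the partial sums $F_n$, which tend to
$f$ by the proof of \eqref{in1}. By \eqref{bound} we have
$\sum_{S\in\HH_Q}|d_S\phi_S|\leq KD_Qa_Q$. By \eqref{conv} the functions
$\sum_P|\kappa_P|a_P$ and $\sum_QD_Qa_Q$ belong to $L^p$, so dominated
convergence applies to every rearrangement.
\end{proof}

\end{document}
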